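\documentclass{article}
\usepackage[left=3cm, top=2cm, right=3cm, bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmcentral}{Theorem \ref{thm:central}}
\newtheorem*{thmtwo}{Theorem \ref{thm:ranktwo}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}

\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\ }{\par}
\newenvironment{claimproof}{\par\medskip\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
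\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\acts}{\curvearrowright}

\begin{document}
\begin{center}
{\LARGE\bf Omnipotence without convexity\\[4pt] for virtually special groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Shepherd proved that, in a virtually special cubulated group, independent convex elements can be given arbitrary orders in finite quotients, subject only to divisibility by a fixed integer. We remove the convexity hypothesis. Independence is replaced by a form of linear independence, which holds automatically for independent convex elements, and which we prove to be necessary when the group has no $\Z^3$ subgroup. The main tool is a construction of virtually nilpotent quotients in which prescribed powers become central. We also show that no effective criterion covers all cases, since the problem is undecidable for three-dimensional right-angled Artin groups.
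\end{abstract}
\bigskip
\tableofcontents

\bigskip
\section{Introduction}

In a residually finite group every non-trivial element survives in a finite quotient. To build finite covers of graphs of groups one usually needs more, because the orders of several elements must be adjusted at the same time. Wise called this property omnipotence and established it for free groups \cite{Wise00}. It was later extended to surface groups \cite{Bajpai}, Fuchsian groups \cite{Wilton} and hyperbolic virtually special groups \cite{Wise21}, while a strong form for virtually free groups plays an important part in the work of Bridson and Wilton on profinite completions \cite{BW}. This paper concerns virtually special groups, in the sense of Haglund and Wise \cite{HW08}, with no hyperbolicity assumption. We use the following terminology of Shepherd \cite{Shepherd}.

\begin{defn}(Commanding elements)\\\label{defn:command}
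Let $g_1,\dots,g_n\in G$. We say that $G$ \emph{commands} $\{g_1,\dots,g_n\}$ if, for some integer $N>0$, every tuple $(Nr_1,\dots,Nr_n)$ of positive multiples of $N$ is the tuple of orders of the images $\bar g_1,\dots,\bar g_n$ in some finite quotient $\bar G$ of $G$. It \emph{strongly commands} the set if the subgroups $\langle\bar g_i\rangle$ can also be made to have pairwise trivial intersections.
\end{defn}

A commanded set must be \emph{independent}: its elements have infinite order, and no two of them have conjugate non-zero powers. The main theorem of \cite{Shepherd} is that a virtually special cubulated group strongly commands each independent set of \emph{convex} elements. Convexity is automatic in hyperbolic groups, but otherwise it is a serious restriction. In a direct product, for instance, it excludes every element with two coordinates of infinite order. The hypothesis cannot simply be deleted, since three elements of $\Z^2$ are never commanded. The results for non-convex elements in \cite{Shepherd} concern abelian groups, peripheral subgroups of relatively hyperbolic groups, and elements that become convex in a quotient (Proposition 6.5 and Theorems 6.7 and 7.8 there).

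The example of $\Z^2$ suggests replacing independence by some kind of linear independence. We make this precise as follows.

\begin{defn}(Logarithms and log-independence)\\\label{defn:log}
A \emph{logarithm} on a group $G$ is a function $\lambda:G\to\C$ such that:
\begin{enumerate}
\item $\lambda(gh)=\lambda(g)+\lambda(h)$ whenever $g$ and $h$ commute.
\item $\lambda$ is \emph{$K$-invariant} for some finite-index subgroup $K<G$, meaning that $\lambda(kgk^{-1})=\lambda(g)$ for all $k\in K$ and $g\in G$.
\end{enumerate}
A set $\{g_1,\dots,g_n\}$ is \emph{log-independent} if for each $i$ there is a logarithm that is non-zero on $g_i$ and vanishes on all conjugates of the $g_j$ with $j\neq i$.
\end{defn}

In $\Z^d$ this is linear independence. In any group, homogeneous quasimorphisms are examples of logarithms. Independent convex elements of a virtually special cubulated group are log-independent (Corollary \ref{cor:convex}), so our main theorem contains that of Shepherd. It is proved in Section \ref{subsec:main}.

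\begin{thm}\label{thm:main}
Every virtually special cubulated group $G\acts X$ strongly commands every log-independent set of elements. More precisely, the following are equivalent:
\begin{enumerate}
\item $\{g_1,\dots,g_n\}$ is log-independent.
\item For each finite $S\subset G$, the group $G$ strongly commands $\{g_1,\dots,g_n\}$ by means of an integer $N$ and quotients $\bar G$ in which $\bar s^N$ has at most $N$ conjugates for all $s\in S$.
\end{enumerate}
\end{thm}

One would like to drop the condition on $S$ from this equivalence. We can do so in the absence of $\Z^3$ subgroups, and so we determine the commanded sets in all such groups.

\begin{thm}\label{thm:ranktwo}
Let $G\acts X$ be a virtually special cubulated group and let $g_1,\dots,g_n\in G$. Suppose that $G$ has no $\Z^3$ subgroup, or that each $g_i$ has a positive power which is a product of at most two commuting convex elements. Then $G$ commands $\{g_1,\dots,g_n\}$ if and only if this set is log-independent.
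\end{thm}

In a right-angled Artin group $A_\Gamma$ the criterion is concrete. Each element $g$ is conjugate to a unique product $\prod_a a^{k_a}$ of commuting powers of elements from a fixed list of ``pure'' elements, and we call $v(g)=(k_a)$ its \emph{exponent vector} (see Section \ref{subsec:RAAG}).

\begin{thm}\label{thm:RAAG}
For $g_1,\dots,g_n\in A_\Gamma$ the following are equivalent:
\begin{enumerate}
\item The vectors $v(g_1),\dots,v(g_n)$ are linearly independent.
\item $\{g_1,\dots,g_n\}$ is log-independent.
\item For each $i$ there is a finite-dimensional complex representation of $A_\Gamma$ in which $g_i$ has infinite order and the other $g_j$ have finite order.
\end{enumerate}
These conditions imply that $A_\Gamma$ strongly commands $\{g_1,\dots,g_n\}$. If $\Gamma$ has no triangles then they hold for every commanded set.
\end{thm}

In particular, right-angled Artin groups command all independent pairs. It is tempting to guess that log-independence is necessary for commanding in general. This is false, and no other effective criterion can take its place.

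\begin{thm}\label{thm:undecidable}
Some three-dimensional right-angled Artin group commands a set that is not log-independent. Moreover, there is no algorithm that decides, given a three-dimensional right-angled Artin group and a finite subset, whether the group commands the subset.
\end{thm}

The proofs of omnipotence in \cite{Wise00,Wilton,BW,Shepherd} use homomorphisms from finite-index subgroups to $\Z$, so they pass through virtually abelian quotients. Such quotients cannot prove Theorem \ref{thm:main}, even for $F_2\times F_2$ (Remark \ref{remk:abelian}). The difficulty is that killing $(ab)^N$, where $a$ and $b$ commute, forces $a^N$ to commute with the whole centraliser of $b$. We overcome it with the following theorem, which is proved in Section \ref{sec:central}.

\begin{thm}(Central powers)\\\label{thm:central}
Let $G\acts X$ be a virtually special cubulated group, let $K<G$ have finite index, and let $\lambda$ be a $K$-invariant logarithm on $G$. Let $\Sigma\subset G$ be a finite union of conjugacy classes. Then there exist a virtually $2$-step nilpotent group $E$ with a central subgroup $\{z^c\mid c\in\C\}\cong\C$, a homomorphism $\pi:K\to E$ and an integer $M>0$, such that $g^M\in K$ and $\pi(g^M)=z^{M\lambda(g)}$ for all $g\in\Sigma$.
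\end{thm}

The main external input for Theorem \ref{thm:central} is Shepherd's triple coset separability theorem; no earlier omnipotence theorem is used. Theorem \ref{thm:undecidable} is proved in Section \ref{sec:undecidable}, using theorems of Agol \cite{Agol} and Slobodskoi \cite{Slobodskoi}. That section also discusses related work on Bestvina--Brady groups and on solution groups of linear systems.

\bigskip
\section{Preliminaries}

We refer to \cite{HW08} for background on special cube complexes. A \emph{cubulated group} $G\acts X$ is a group acting properly and cocompactly on a CAT(0) cube complex. It is \emph{virtually special} if some finite-index subgroup acts freely with special quotient. A subgroup is \emph{convex} if it acts cocompactly on some non-empty convex subcomplex, and an element is \emph{convex} if it generates a convex subgroup. By taking a cubical thickening, the subcomplex can be made to contain any given finite set \cite[Section 4]{HW12}. Convexity passes to conjugates and to finite-index subgroups.

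\subsection{Right-angled Artin groups}\label{subsec:RAAG}

Let $A=A_\Gamma$ be the right-angled Artin group on a finite graph $\Gamma$, and let $X_\Gamma$ be the universal cover of its Salvetti complex. The vertices of $X_\Gamma$ are the elements of $A$. Its hyperplanes carry $A$-invariant labels and co-orientations, distinct hyperplanes with the same label are disjoint, and hyperplane stabilisers are convex.

\begin{defn}(Pure elements)\\
An element of $A$ is \emph{cyclically reduced} if it is shortest in its conjugacy class. Its \emph{support} is then the full subgraph of $\Gamma$ on the generators that occur in a reduced word for it. A non-trivial element is \emph{pure} if it is not a proper power and is conjugate to a cyclically reduced element whose support is not a non-trivial join.
\end{defn}

In the next proposition, the first three statements are standard consequences of the work of Servatius \cite{Servatius}. The fourth follows from bi-orderability \cite{DT}, and the fifth is due to Fioravanti \cite{Fioravanti} (see \cite[Proposition 7.7]{Shepherd}).

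\begin{prop}\label{prop:pure}$ $
\begin{enumerate}
\item\label{item:factor} Each $g\in A$ can be written as $a_1^{k_1}\cdots a_s^{k_s}$, where $k_i\neq0$ and the $a_i$ are commuting pure elements that generate distinct cyclic subgroups. These \emph{pure factors} generate a copy of $\Z^s$, and the expression is unique up to reordering and replacing $(a_i,k_i)$ by $(a_i^{-1},-k_i)$. If $g$ is cyclically reduced then so are the $a_i$, and the support of $g$ is the join of their supports.
\item\label{item:centraliser} An element commutes with $g$ if and only if it commutes with each pure factor of $g$.
\item\label{item:support} Conjugate cyclically reduced elements have the same support, and are conjugate in the subgroup that this support generates.
\item No non-trivial element is conjugate to its inverse.
\item\label{item:convex} A non-trivial element is convex if and only if it is a power of a pure element.
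\end{enumerate}
\end{prop}

\begin{remk}\label{remk:extend}
Call a function $\mu$ \emph{odd} if $\mu(a^{-1})=-\mu(a)$. An odd function on the pure elements extends to $A$ by the formula $\mu(\prod a_i^{k_i})=\sum k_i\mu(a_i)$. The extension is additive on commuting pairs. Indeed, if $g$ and $h$ commute then all their pure factors commute by \ref{item:centraliser}, so the factorisation of $gh$ is obtained by collecting terms.
\end{remk}

Fix a set $\calP$ of cyclically reduced pure elements such that every pure element is conjugate to $a^{\pm1}$ for exactly one $a\in\calP$. By \ref{item:support}, the pure factors of a cyclically reduced element can be conjugated one at a time without disturbing the others. Hence each $g\in A$ is conjugate to a product $\prod_{a\in\calP}a^{k_a}$ with finitely many non-trivial terms, which commute. The \emph{exponent vector} of $g$ is $v(g):=(k_a)_{a\in\calP}$. Its coordinates are $A$-invariant logarithms by Remark \ref{remk:extend}.

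We will use two further facts. The first is the bridge theorem for convex subcomplexes (see \cite[Theorem 5.2]{Shepherd}), combined with the observation that parallel paths across the bridge spell the same word $w$. The second is a special case of \cite[Proposition 4.13]{Shepherd}.

\begin{prop}\label{prop:bridge}
Let $Y_1,Y_2\subset X_\Gamma$ be convex subcomplexes. Then there is a convex subcomplex $Z\subset Y_1$, crossed by every hyperplane that crosses both $Y_1$ and $Y_2$, and there is $w\in A$ with $xw\in Y_2$ for all vertices $x\in Z$.
\end{prop}

\begin{prop}(Triple coset separability)\\\label{prop:triple}
Let $K_1,K_2,K_3<A$ be convex subgroups and let $T=K_1g_1K_2g_2K_3$ with $g_1,g_2\in A$. For each $g\in A-T$ there is a finite-index normal subgroup $D\triangleleft A$ with $g\notin DT$.
\end{prop}

\subsection{Virtually special groups}

\begin{nota}\label{nota:hatG}
Given a virtually special cubulated group $G\acts X$, we fix a finite-index normal subgroup $\hat G\triangleleft G$ acting freely on $X$, and a local isometry from $X/\hat G$ to a Salvetti complex. We regard $\hat G$ as a subgroup of $A=A_\Gamma$, and $X$ as a $\hat G$-cocompact convex subcomplex of $X_\Gamma$. The canonical completion and retraction show that some finite-index subgroup of $A$ retracts onto $\hat G$ \cite{HW08,HW12}. Note that $G$ is residually finite.
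\end{nota}

The following lemma is known (compare \cite{Fioravanti}), and we include its short proof.

\begin{lem}\label{lem:factors}
Let $1\neq g\in\hat G$. Then each pure factor of $g$ has a non-trivial power in $\hat G$. Also, $g$ is convex with respect to $X$ if and only if it is a power of a pure element.
\end{lem}
\begin{proof}
The projection $X_\Gamma\to X$ is $\hat G$-equivariant and does not increase distances, so some vertex of minimal $g$-displacement lies in $X$. After conjugating $\hat G$ and translating $X$, we may thus assume that $1\in X$ and that $g=\prod a_i^{k_i}$ is cyclically reduced. For $m>0$, the vertex $a_i^{k_im}$ lies on a geodesic from $1$ to $g^m$, so it lies in $X$. Two of these vertices belong to the same $\hat G$-orbit, which proves the first statement.

A $\langle g\rangle$-cocompact convex subcomplex of $X_\Gamma$ can be thickened to meet $X$ and then intersected with $X$. So convexity with respect to $X$ and to $X_\Gamma$ agree, and Proposition \ref{prop:pure}\ref{item:convex} applies.
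\end{proof}

\subsection{Commanding one element at a time}

The choice of a square for $N$ in the next lemma is borrowed from the proof of \cite[Theorem 4.3]{BW}. The lemma shows in particular that a commanded set of elements is always strongly commanded.

\begin{lem}\label{lem:one}
Let $g_1,\dots,g_n$ be elements of a group $G$ and let $M>0$. Suppose that for each $i$ and each $r>0$ there is a homomorphism $\phi_{i,r}$ to a finite group, under which $g_i^M$ has order $r$ and $g_j^M$ is trivial for $j\neq i$. Then $G$ strongly commands $\{g_1,\dots,g_n\}$, by means of $N=M^2$ and the homomorphisms $\prod_i\phi_{i,Mr_i}$.
\end{lem}
\begin{proof}
The order $o$ of $\phi_{i,Mr_i}(g_i)$ satisfies $o=Mr_i\gcd(o,M)$. Hence $M$ divides $o$, and $o=M^2r_i$. In the other factors the order of $g_i$ divides $M$, so its image $\bar g_i$ in the product has order $M^2r_i$. A prime dividing $M^2r_i$ also divides $Mr_i$. So an element of prime order in $\langle\bar g_i\rangle$ is a power of $\bar g_i^M$, and is non-trivial only in the $i$-th factor. It therefore lies in no other $\langle\bar g_j\rangle$.
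\end{proof}

\bigskip
\section{Constructing logarithms}

In this section we show that a logarithm can be specified freely on convex elements. Throughout, $G\acts X$ is a virtually special cubulated group and we use Notation \ref{nota:hatG}.

\begin{defn}(Convex systems)\\
A \emph{convex system} is the set $\calU$ of all $G$-conjugates of $u_1^{\pm1},\dots,u_k^{\pm1}$, where $\{u_1,\dots,u_k\}\subset\hat G$ is an independent set of convex elements. We call this set the \emph{basis} of $\calU$. For $c\in\calU$, we write $[c]$ for the unique $u_j$ such that $c$ is conjugate to $u_j^{\pm1}$.
\end{defn}

\begin{lem}\label{lem:system}
Given $g_1,\dots,g_n\in G$, there are a convex system $\calU$ and an integer $m>0$ such that each $g_i^m$ lies in $\hat G$ and is a product of positive powers of commuting elements of $\calU$, with one term for each pure factor of $g_i^m$.
\end{lem}
\begin{proof}
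Put $m_0=[G:\hat G]$. For each pure factor $a$ of each $g_i^{m_0}$, Lemma \ref{lem:factors} provides a non-trivial power of $a$ that is a convex element of $\hat G$. Choose a maximal independent subset of these powers as the basis of $\calU$. Then each such $a$ has a non-trivial power in common with some $c\in\calU$. Now $c$ is a power of a pure element, so uniqueness of pure factors gives $c=a^l$ for some $l\neq0$. We take $m$ to be $m_0$ times the product of the numbers $|l|$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\calU$ be a convex system, and let $\mu:\calU\to\C$ be odd and invariant under conjugation by a finite-index subgroup $K<G$. Then $\mu$ extends to a logarithm on $G$.
\end{lem}
\begin{proof}
Each element of $\calU$ is a power of a pure element. Suppose that $c,c'\in\calU$ are powers of the same one. Independence of the basis gives $[c]=[c']$, so $c$ and $c'$ have the same translation length on $X$, and thus $c'=c^{\pm1}$. We can therefore define an odd function $\mu_0$ on pure elements by putting $\mu_0(a)=\mu(a^l)/l$ if $a^l\in\calU$, and $\mu_0(a)=0$ if there is no such $l$. Extend $\mu_0$ to $A$ as in Remark \ref{remk:extend}, and let $m=[G:\hat G]$. Then $\lambda(g):=\mu_0(g^m)/m$ is a $(K\cap\hat G)$-invariant logarithm that extends $\mu$.
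\end{proof}

\begin{cor}\label{cor:convex}
Every independent set $\{g_1,\dots,g_n\}$ of convex elements of $G$ is log-independent.
\end{cor}
\begin{proof}
Let $\calU$ have basis $u_j=g_j^{[G:\hat G]}$, and fix $i$. Choose a finite quotient $\phi:G\to\bar G$ with $\phi(u_i)^2\neq1$, and an odd function $f:\bar G\to\C$ with $f(\phi(u_i))=1$. Apply Lemma \ref{lem:extend} to the function that equals $f(\phi(c))$ if $[c]=u_i$, and is zero otherwise.
\end{proof}

\bigskip
\section{Central powers}\label{sec:central}

We now prove Theorem \ref{thm:central}. The plan is to map a finite cover of the Salvetti complex to a pair of pants, so that one chosen elevation of a pure element runs around both legs while every other relevant elevation runs around at most one. We then send the two legs to finite-order rotations of a Heisenberg group. The chosen elevation becomes a screw motion, and a power of it is central of infinite order.

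\subsection{Mapping to a pair of pants}

Let $A=A_\Gamma$. Fix a finite subset $\calP_0\subset\calP$, and let $\Sigma_0$ be the set of all conjugates of elements of $\calP_0$. The use of triple cosets to eliminate unwanted hyperplane crossings in the next proof is modelled on \cite[Section 5]{Shepherd}.

\begin{prop}\label{prop:pants}
Let $B<A$ have finite index and let $a\in\calP_0$. Then there are a finite-index subgroup $U<B$ and a homomorphism $\psi:U\to F(e,f)$ to a free group of rank two such that:
\begin{enumerate}
\item If $m>0$ and $a^m\in U$, then $\psi(a^m)$ is a positive word containing both $e$ and $f$.
\item If $g\in\Sigma_0$ is not $U$-conjugate to $a$ and $g^m\in U$, then $\psi(g^m)$ is conjugate to a power of $e$ or of $f$.
\end{enumerate}
\end{prop}
\begin{proof}
For $b\in\calP_0$, let $\ell_b$ be the oriented bi-infinite geodesic through $1$ that repeatedly spells a reduced word for $b$. Let $Y_b\supset\ell_b$ be a $\langle b\rangle$-cocompact convex subcomplex. Choose an integer $k$ with
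$$k\geq|Y_a^0/\langle a\rangle|\cdot|Y_b^0/\langle b\rangle|\quad\text{for all }b\in\calP_0.$$
Let $H$ be a hyperplane crossed by $\ell_a$, and put $H':=a^kH$. Co-orient the translates of $H$ equivariantly, so that $\ell_a$ crosses $H$ positively.

\begin{claim}
If $b\in\calP_0$ and $h\ell_b$ crosses both $H$ and $H'$, then $hbh^{-1}=a$ and both crossings are positive.
\end{claim}
\begin{claimproof}
The hyperplanes $H,aH,\dots,a^kH$ are pairwise disjoint and $\ell_a$ crosses them in this order, so the intermediate ones separate $H$ from $H'$. Hence all of them cross both $Y_a$ and $hY_b$. Let $Z\subset Y_a$ and $w$ be given by Proposition \ref{prop:bridge}. Then $Z$ has more than $k$ vertices. So it has distinct vertices $x,x'$ in one $\langle a\rangle$-orbit such that $xw,x'w\in hY_b$ lie in one $\langle hbh^{-1}\rangle$-orbit. The element $x'x^{-1}\neq1$ is a power of both $a$ and $hbh^{-1}$. Thus $hbh^{-1}=a^{\pm1}$. By the choice of $\calP$ we have $b=a$, and the sign is positive because $a$ is not conjugate to $a^{-1}$.

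It follows that $a$ translates $h\ell_b$ forwards, so $h\ell_b$ crosses $H$ before $H'$. As $H'$ lies on the positive side of $H$, the first crossing is positive. The second is its translate by $a^k$.
\end{claimproof}

Let $A_H,A_{H'}$ be the stabilisers of $H,H'$, and put $B_H:=B\cap A_H$. For $b\in\calP_0$ and a sign $\epsilon$, define
$$\Omega_b^\epsilon:=\{h\in A\mid h\ell_b\text{ crosses }H\text{ with sign }\epsilon\},$$
and define $\Lambda_b^\epsilon$ in the same way using $H'$. The hyperplanes crossed by $\ell_b$ form finitely many $\langle b\rangle$-orbits. Hence $\Omega_b^\epsilon$ is a finite union of double cosets $B_Ht\langle b\rangle$, and we fix representatives $t$. Likewise $B_H\Lambda_b^{\delta}$ is a finite union of triple cosets $B_HA_{H'}t'\langle b\rangle$.

By Proposition \ref{prop:triple}, there is a finite-index normal subgroup $D\triangleleft A$, contained in $B$, with the following two properties. Firstly, $a^k\notin DA_H$. Secondly, for all $b,\epsilon,\delta$, any representative $t$ for $\Omega_b^\epsilon$ that lies in $DB_H\Lambda_b^\delta$ already lies in $B_H\Lambda_b^\delta$. Put $U:=DB_H$. Then
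\begin{equation}\label{eq:intersect}
U\Omega_b^\epsilon\cap U\Lambda_b^\delta=U(\Omega_b^\epsilon\cap\Lambda_b^\delta).
\end{equation}
To see this, note that an element of the left-hand side lies in $Ut\langle b\rangle$ for some representative $t\in U\Lambda_b^\delta$. By the choice of $D$ we have $st\in\Lambda_b^\delta$ for some $s\in B_H$. We also have $st\in\Omega_b^\epsilon$, so $Ut\langle b\rangle=Ust\langle b\rangle$ is contained in the right-hand side. The other inclusion is clear.

The orbits $UH$ and $UH'$ are distinct since $a^k\notin DA_H$. An edge path in $X_\Gamma$ now spells a word in $e,f$: record $e^{\pm1}$ whenever it crosses a hyperplane in $UH$, and $f^{\pm1}$ whenever it crosses one in $UH'$, using the sign of the crossing. These hyperplanes are pairwise disjoint, so the resulting element of $F(e,f)$ depends only on the endpoints of the path. The rule is $U$-invariant, so reading along a path from $1$ to $g\in U$ defines a homomorphism $\psi$.

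If $hb^mh^{-1}\in U$, then its image is conjugate to the word read along $h\ell_b$ from $h$ to $hb^m$. Suppose that letters $e^\epsilon$ and $f^\delta$ both occur along $h\ell_b$. Then (\ref{eq:intersect}) and the claim show that $hbh^{-1}$ is $U$-conjugate to $a$ and that both signs are positive. This proves (2). It also proves (1), since the word along $\ell_a$ is periodic and $\ell_a$ crosses both $H$ and $H'$.
\end{proof}

\subsection{Realising functions}

\begin{defn}(Realised functions)\\
Let $U<G$ be a finite-index subgroup and let $\Sigma\subset G$. A function $\lambda:\Sigma\to\C$ is \emph{realised on $U$} if there exist a virtually 2-step nilpotent group $E$ with a central subgroup $\{z^c\}\cong\C$, a homomorphism $\pi:U\to E$ and an integer $M>0$, such that $g^M\in U$ and $\pi(g^M)=z^{M\lambda(g)}$ for all $g\in\Sigma$. We may always replace $M$ by a multiple.
\end{defn}

The second part of the next lemma is a version of the transfer. Wreath products are used in a similar way in \cite{Wilton}.

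\begin{lem}\label{lem:transfer}$ $
\begin{enumerate}
\item The functions $\Sigma\to\C$ that are realised on $U$ form a vector space.
\item Suppose that $U<B<G$ and that $\Sigma$ is invariant under conjugation by $B$. Let $t_1,\dots,t_d$ represent the cosets $B/U$. If $\lambda$ is realised on $U$, then $g\mapsto\sum_i\lambda(t_i^{-1}gt_i)$ is realised on $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\pi_i:U\to E_i$ realises $\lambda_i$ for $i=1,2$. Then $c_1\lambda_1+c_2\lambda_2$ is realised by the map that $(\pi_1,\pi_2,0)$ induces to
$$(E_1\times E_2\times\C)/\{(z^x,z^y,-c_1x-c_2y)\mid x,y\in\C\},$$
with the third factor as central subgroup. This proves (1).

For (2), let $\pi:U\to E$ realise $\lambda$, and consider the induced homomorphism $B\to E^d\rtimes\Sym(d)$. For $g\in\Sigma$ it sends $g^M$ to $(\pi(t_i^{-1}g^Mt_i))_i\in\C^d$. Take the quotient of the target by the normal subgroup of $\C^d$ consisting of vectors with sum zero. The image of $\C^d$ is then a central copy of $\C$, and $g^M$ has the required image.
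\end{proof}

\begin{lem}\label{lem:screw}
Let $w\in F(e,f)$ be a positive word containing both letters. Then there are an integer $q>0$, a group $E$ as above and a homomorphism $\theta:F(e,f)\to E$, such that $\theta(e)^q=\theta(f)^q=1$ and $\theta(w)^q=z^c$ for some $c\neq0$.
\end{lem}
\begin{proof}
Let $E$ be the group of complex matrices
$$P=\begin{pmatrix}1&x&c\\0&\xi&y\\0&0&1\end{pmatrix},\qquad\xi^q=1,$$
and let $z^c$ be the central element with $\xi=1$ and $x=y=0$. The matrices with $\xi=1$ form a 2-step nilpotent subgroup of index $q$. If $\xi\neq1$, then summing geometric series gives
$$P^q=z^{q\kappa(P)},\quad\text{where}\quad\kappa(P)=c+\frac{xy}{1-\xi}.$$
Put $t=1-\exp(2\pi\sqrt{-1}/q)$ and define
$$\theta(e)=\begin{pmatrix}1&0&0\\0&1-t&0\\0&0&1\end{pmatrix},\qquad
\theta(f)=\begin{pmatrix}1&t&-t\\0&1-t&t\\0&0&1\end{pmatrix}.$$
Both matrices have $\kappa=0$. Suppose that $w$ has $i$ letters $e$ and $j$ letters $f$. As $q\to\infty$ we have $t\to0$, and the entries of $\theta(w)$ satisfy $1-\xi=(i+j)t+O(t^2)$, while each of $x$, $y$ and $-c$ is $jt+O(t^2)$. Therefore
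$$\kappa(\theta(w))=-\frac{ij}{i+j}\,t+O(t^2),$$
which is non-zero for large $q$.
\end{proof}

\begin{prop}\label{prop:realise}
Let $B<A$ have finite index. Then every $B$-invariant function $\Sigma_0\to\C$ is realised on $B$.
\end{prop}
\begin{proof}
The set $\Sigma_0$ is a finite union of $B$-conjugacy classes. By Lemma \ref{lem:transfer}(1) it is enough to realise a non-zero multiple of the indicator function of each class. After conjugating both $B$ and the class, we may assume that the class contains some $a\in\calP_0$.

Take $U$ and $\psi$ from Proposition \ref{prop:pants}, and choose $m>0$ with $g^m\in U$ for all $g\in A$. Apply Lemma \ref{lem:screw} to $w=\psi(a^m)$. For $g\in\Sigma_0$, the element $\theta\psi(g^{mq})$ equals $z^c$ if $g$ is $U$-conjugate to $a$, and is trivial otherwise. So the indicator function of the $U$-class of $a$ is realised on $U$. Lemma \ref{lem:transfer}(2) now realises on $B$ the function that counts the cosets $tU$ for which $t^{-1}gt$ is $U$-conjugate to $a$. This is a positive multiple of the indicator function of the $B$-class of $a$.
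\end{proof}

\subsection{Proof of Theorem \ref{thm:central}}

In the language of this section, the theorem reads as follows.

\begin{thmcentral}
Let $G\acts X$ be a virtually special cubulated group, $K<G$ a finite-index subgroup and $\lambda$ a $K$-invariant logarithm. Then the restriction of $\lambda$ to any finite union $\Sigma$ of conjugacy classes is realised on $K$.
\end{thmcentral}
\begin{proof}
Put $K_0:=K\cap\hat G$. Restricting the retraction of Notation \ref{nota:hatG} to the preimage of $K_0$ gives a retraction $\rho:B\to K_0$, where $B<A$ has finite index. Choose $l>0$ with $g^l\in B$ for all $g\in A$. Then $\mu(g):=\lambda(\rho(g^l))/l$ is a $B$-invariant logarithm on $A$, and it agrees with $\lambda$ on $K_0$.

Choose $m>0$ with $g^m\in K_0$ for all $g\in G$. The elements $g^m$ with $g\in\Sigma$ fall into finitely many $K_0$-conjugacy classes. So we can choose a finite set $\calP_0$ such that all their pure factors lie in $\Sigma_0$, after inverting factors where necessary. By Proposition \ref{prop:realise}, $\mu|_{\Sigma_0}$ is realised by some $\pi:B\to E$ and some $M$. If $g\in\Sigma$ and $g^m=\prod a_i^{k_i}$, then
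$$\pi(g^{mM})=\prod_i\pi(a_i^M)^{k_i}=z^{M\sum_ik_i\mu(a_i)}=z^{M\mu(g^m)}=z^{mM\lambda(g)}.$$
Thus $\lambda|_\Sigma$ is realised on $K_0$. As $\lambda$ is $K$-invariant, Lemma \ref{lem:transfer} shows that $[K:K_0]\lambda|_\Sigma$, and hence $\lambda|_\Sigma$, is realised on $K$.
\end{proof}

\bigskip
\section{Commanding log-independent sets}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:main}

\begin{thmmain}
For elements of a virtually special cubulated group $G\acts X$ the following are equivalent:
\begin{enumerate}
\item $\{g_1,\dots,g_n\}$ is log-independent.
\item For each finite $S\subset G$, the group $G$ strongly commands $\{g_1,\dots,g_n\}$ by means of an integer $N$ and quotients $\bar G$ in which $\bar s^N$ has at most $N$ conjugates for all $s\in S$.
\end{enumerate}
\end{thmmain}
\begin{proof}
Assume (1), and let $\lambda_1,\dots,\lambda_n$ be logarithms as in Definition \ref{defn:log}. Choose a finite-index normal subgroup $K\triangleleft G$ under which they are all invariant, with coset representatives $1=t_1,\dots,t_d$. Let $\Sigma$ consist of all conjugates of the $g_j$ and of the elements of $S$. By Theorem \ref{thm:central}, the functions $\lambda_i|_\Sigma$ are realised by homomorphisms $\pi_i:K\to E_i$, with a common integer $M\geq d$.

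Let $Q_i$ be the quotient of $G$ by the normal core of $\ker\pi_i$. The image of $K$ in $Q_i$ embeds in $E_i^d$ via $k\mapsto(\pi_i(t_l^{-1}kt_l))_l$, so $Q_i$ is finitely generated and virtually nilpotent. For $g\in\Sigma$, this embedding sends $g^M$ to
$$(M\lambda_i(t_l^{-1}gt_l))_l\in\C^d.$$
Hence, in $Q_i$, all these powers $g^M$ are centralised by $K$, the elements $g_j^M$ with $j\neq i$ are trivial, and the normal closure $V_i$ of $g_i^M$ is a non-zero finitely generated subgroup of $\C^d$.

The element $g_i^M$ is primitive in the free abelian group $V_i$. Indeed, if it belonged to $pV_i$ for a prime $p$ then so would its conjugates, and these generate $V_i$. So $g_i^M$ has order $r$ in $Q_i/rV_i$, for every $r>0$. The group $Q_i/rV_i$ is finitely generated and virtually nilpotent, hence residually finite, so it has a finite quotient in which $g_i^M$ still has order $r$. Now apply Lemma \ref{lem:one}. In the resulting quotients the image of $K$ centralises $\bar s^N$ for all $s\in S$, so $\bar s^N$ has at most $d\leq N$ conjugates. This proves (2).

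Conversely, assume (2). Take $\calU$ and $m$ from Lemma \ref{lem:system}, let $S$ be the basis of $\calU$, and let $N$ be given by (2). Let $K\triangleleft G$ be the intersection of the finitely many subgroups of index at most $N$, and put $M=N[G:K]$. Let $W$ be the abelian group with generators $w_c$ for $c\in\calU$, and relations
$$w_{c^{-1}}=-w_c,\qquad w_{kck^{-1}}=w_c\quad(k\in K).$$
In each quotient $\bar G$ provided by (2), the image of $K$ centralises the elements $\bar c^M$ for $c\in\calU$. These elements lie in the image of $K$, so they commute. Thus $w_c\mapsto\bar c^M$ defines a homomorphism $W\to\bar G$.

For $h\in G$, conjugating the expression from Lemma \ref{lem:system} writes $hg_j^mh^{-1}$ as a product of commuting elements $c\in\calU$. Let $w_{j,h}\in W$ be the corresponding sum of the $w_c$; it maps to $\bar h\bar g_j^{mM}\bar h^{-1}$. Fix $i$, and let $W'<W$ be generated by all $w_{j,h}$ with $j\neq i$. If $tw_{i,1}\in W'$ for some $t>0$, then $\bar g_i^{mMt}=1$ whenever $r_j=1$ for all $j\neq i$. This is impossible when $r_i$ is large. So there is a homomorphism $W\to\C$ that kills $W'$ but not $w_{i,1}$. It defines an odd $K$-invariant function on $\calU$, and Lemma \ref{lem:extend} extends this to the required logarithm.
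\end{proof}

\begin{remk}\label{remk:abelian}
Let $a$ and $b$ be the commutators of the generators in the two factors of $F_2\times F_2$. The set $\{ab,ab^{-1}\}$ has linearly independent exponent vectors, so it is commanded. However, no virtually abelian quotient commands its image. If $(ab)^N=1$ in a quotient $Q$, then $a^N=b^{-N}$ is central and lies in $[Q,Q]$. When $Q$ is virtually abelian, the transfer to a finite-index abelian subgroup shows that $a^N$ has finite order, and hence so does $ab^{-1}$.
\end{remk}

\subsection{Abelian subgroups}

Following \cite[Definition 6.2]{Shepherd}, $G$ \emph{commands} a tuple of abelian subgroups $(P_1,\dots,P_n)$ if there are finite-index subgroups $\dot P_i<P_i$ such that every tuple of finite-index subgroups $P_i'<\dot P_i$ has the form $(P_i\cap G')_i$ for some finite-index normal subgroup $G'\triangleleft G$. Theorem \ref{thm:central} also yields a result of this kind, with no assumption of convexity or malnormality.

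\begin{thm}
Let $G\acts X$ be a virtually special cubulated group, and let $P_1,\dots,P_n<G$ be finitely generated free abelian subgroups. Suppose that for each non-trivial $(p_1,\dots,p_n)\in\prod P_i$ there is a $G$-invariant logarithm $\lambda$ with $\sum\lambda(p_i)\neq0$. Then $G$ commands $(P_1,\dots,P_n)$.
\end{thm}
\begin{proof}
Composing with $\Q$-linear maps $\C\to\Q$, we may take the logarithms to be rational. The homomorphisms $(p_i)\mapsto\sum\lambda(p_i)$ given by rational $G$-invariant logarithms form a subspace of $\Hom(\prod P_i,\Q)$ with trivial common kernel, so finitely many of them already have trivial common kernel. Realise these logarithms on $G$, with $\Sigma$ containing bases of the $P_i$, and take the product. We obtain a surjection $\pi:G\to Q$ to a virtually nilpotent group, and an integer $M$ such that $(p_i)\mapsto\prod\pi(p_i^M)$ embeds $\prod P_i$ in the centre of $Q$.

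Let $\dot P_i$ consist of the $M$-th powers in $P_i$. Given finite-index subgroups $P_i'<\dot P_i$, let $V$ be the central subgroup generated by the $\pi(P_i')$. If $p\in P_i$ and $\pi(p)=\prod_j\pi(p_j')$ with $p_j'\in P_j'$, then taking $M$-th powers shows that $p=p_i'$. So the finite groups $P_i/P_i'$ embed in the residually finite group $Q/V$, and hence in one of its finite quotients.
\end{proof}

\bigskip
\section{Necessity of log-independence}

\subsection{Proof of Theorem \ref{thm:ranktwo}}

An element with two pure factors can be viewed as an edge joining them. We will study the resulting graph, and extract a logarithm from a single well-chosen finite quotient.

\begin{thmtwo}
Let $G\acts X$ be a virtually special cubulated group and let $g_1,\dots,g_n\in G$. Suppose that $G$ has no $\Z^3$ subgroup, or that each $g_i$ has a positive power which is a product of at most two commuting convex elements. Then $G$ commands $\{g_1,\dots,g_n\}$ if and only if this set is log-independent.
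\end{thmtwo}
\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, suppose that $G$ commands the set using the integer $N$. Take $\calU$ and $m$ from Lemma \ref{lem:system}, with $m$ a multiple of $N$. By Lemma \ref{lem:factors}, either hypothesis implies that each $g_j^m$ has at most two pure factors. As $g_j$ has infinite order, we obtain
$$g_j^m=c_j^{p_j}\qquad\text{or}\qquad g_j^m=c_j^{p_j}d_j^{q_j},$$
with $p_j,q_j>0$ and commuting elements $c_j,d_j\in\calU$. Let $\Theta$ be the graph whose vertex set is the basis of $\calU$, and in which the index $j$ is a half-edge at $[c_j]$ in the first case, and an edge joining $[c_j]$ to $[d_j]$ in the second. Loops and multiple edges are allowed.

Call a connected subgraph \emph{balanced} if it has no half-edges, and its vertices can be given positive integer weights $w$ such that
\begin{equation}\label{eq:balanced}
w([c_j])/p_j=w([d_j])/q_j\in\Z
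\end{equation}
for each of its edges $j$. A tree without half-edges is balanced, as is any connected subgraph of a balanced graph. Let $\calF_i$ be the collection of finite quotients of $G$ that kill $g_j^m$ for all $j\neq i$. For every prime $\ell$, the $\ell$-part of the order of $g_i$ is unbounded over $\calF_i$.

\begin{claim}
For each unbalanced component $C$ of $\Theta-i$ there is a prime $\ell$ such that the $\ell$-parts of the orders of the vertices of $C$ are bounded over $\calF_i$.
\end{claim}
\begin{claimproof}
Suppose not, and let $\ell$ be any prime. Write $v_\ell$ for the $\ell$-adic valuation, and $\nu_\ell(u)$ for the valuation of the order of $u$ in a given quotient from $\calF_i$. A half-edge $j$ of $C$ gives $\nu_\ell([c_j])\leq v_\ell(p_j)$, and an edge $j$ gives
$$\max\{\nu_\ell([c_j])-v_\ell(p_j),0\}=\max\{\nu_\ell([d_j])-v_\ell(q_j),0\}.$$
So the values of $\nu_\ell$ on $C$ differ by bounded amounts, and by assumption we can choose a quotient in which they are all large. Hence $C$ has no half-edges, and in that quotient
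$$\nu_\ell([c_j])-v_\ell(p_j)=\nu_\ell([d_j])-v_\ell(q_j)>0$$
for all edges $j$ of $C$. Make such a choice for each prime $\ell$ that divides some $p_j$ or $q_j$. Then $w(u)=\prod_\ell\ell^{\nu_\ell(u)}$ satisfies (\ref{eq:balanced}), a contradiction.
\end{claimproof}

\begin{claim}
For each $i$, some end of $i$ lies in a balanced component of $\Theta-i$.
\end{claim}
\begin{claimproof}
By the previous claim, no index $j$ has all its ends in a single unbalanced component of $\Theta-j$. So it remains to exclude the case where $i$ joins distinct unbalanced components $C,C'$ of $\Theta-i$. As $C'$ is unbalanced, it contains an index $j$ that is a half-edge or lies on a cycle. Then $C\cup i\cup(C'-j)$ is a component of $\Theta-j$ containing all ends of $j$. It is unbalanced because it contains $C$, a contradiction.
\end{claimproof}

Now fix $i$, and fix weights $w$ on the balanced components of $\Theta-i$. If $c\in\calU$ and $[c]$ lies in one of them, write $c^*:=c^{w([c])}$. Given $\phi:G\to\bar G$ in $\calF_i$ and an odd function $f:\bar G\to\C$, put
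$$\mu(c):=f(\phi(c^*))/w([c])$$
for these $c$, and $\mu(c):=0$ for all other $c\in\calU$. Then $\mu$ is odd and $(\ker\phi)$-invariant, so it extends to a logarithm $\lambda$ by Lemma \ref{lem:extend}.

This logarithm vanishes on the conjugates of $g_j$ for $j\neq i$. That is clear if $j$ is in an unbalanced component. Otherwise (\ref{eq:balanced}) shows that each conjugate of $g_j^m$ has a positive power of the form $c^*d^*$, with $c,d\in\calU$ commuting. Since $\phi(c^*d^*)=1$ and $f$ is odd, we get $\lambda(c^*d^*)=0$. It remains to choose $\phi$ and $f$ so that $\lambda(g_i)\neq0$. There are two cases.
\begin{enumerate}
\item Exactly one end of $i$, say $[c_i]$, lies in a balanced component. The order of $c_i$ is unbounded over $\calF_i$. This is immediate if $i$ is a half-edge, and otherwise it follows by applying the first claim to the component of $[d_i]$. Choose $\phi$ with $\phi(c_i^*)^2\neq1$, and $f$ with $f(\phi(c_i^*))\neq0$.
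\item The index $i$ is an edge with both ends in balanced components. Some positive power of $g_i$ equals $(c_i^*)^p(d_i^*)^q$ with $p,q>0$. Choose $\phi$ so that $x=\phi(c_i^*)$ and $y=\phi(d_i^*)$ satisfy $(x^py^q)^2\neq1$. By symmetry we may assume that $x^2\neq1$. Let $f$ take the values $\pm1$ at $x^{\pm1}$, and zero elsewhere. Then $pf(x)+qf(y)$ can vanish only if $y=x^{-1}$ and $p=q$, which would give $x^py^q=1$. Hence $\lambda(g_i)\neq0$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:RAAG}}

\begin{proof}[Proof of Theorem \ref{thm:RAAG}]
Linear combinations of the coordinates of $v$ are conjugation-invariant logarithms, so (1) implies (2). The groups $Q_i$ in the proof of Theorem \ref{thm:main} are finitely generated and virtually nilpotent, hence linear over $\Z$, so (2) implies (3).

Now assume (3). After conjugating, each $g_j$ is a product $\prod_{a\in\calP}a^{k_{ja}}$ of commuting terms, where $v(g_j)=(k_{ja})_a$. Let $\pi$ be the representation given for the index $i$. Its matrix entries lie in a finitely generated subring of $\C$. By Cassels' embedding theorem \cite{Cassels}, such a ring embeds in $\Z_p$ for infinitely many primes $p$. So we may assume that $\pi$ takes values in $\mathrm{GL}_d(\Z_p)$ with $p$ odd. Put $M=|\mathrm{GL}_d(\Z/p)|$. All $M$-th powers lie in $1+p\mathrm{M}_d(\Z_p)$, where the $p$-adic logarithm is injective and is additive on commuting pairs. Therefore
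$$\log\pi(g_j^M)=\sum_ak_{ja}\log\pi(a^M).$$
This is a linear function of $v(g_j)$ which is non-zero for $j=i$ and zero for $j\neq i$. As $i$ was arbitrary, (1) follows.

The remaining statements follow from Theorems \ref{thm:main} and \ref{thm:ranktwo}, since $A_\Gamma$ has no $\Z^3$ subgroup if $\Gamma$ has no triangles.
\end{proof}

\bigskip
\section{Undecidability}\label{sec:undecidable}

In this section we prove Theorem \ref{thm:undecidable} by encoding a group presentation as a finite subset of a right-angled Artin group.

The relations that we use are the triangle relations from the Dicks--Leary presentations of Bestvina--Brady groups \cite{DL}. They also define solution groups of linear systems \cite{CLS}, and Slofstra showed that solution groups modulo 2 can encode arbitrary finitely presented groups \cite{Slofstra}. For other moduli, Slofstra and Zhang constructed non-classical solutions by small cancellation and suggested an approach through complexes of groups \cite{SZ}. Finite-dimensional examples have recently appeared in \cite{Ciardo,DDZ,Frembs}. We need finite solutions of one prescribed system for every modulus. Our construction adapts Leary's idea of branching over vertices according to their heights \cite{Leary,LV}. We let the heights lie in $\Z/r$, which allows us to obtain a hyperbolic group.

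\subsection{Triangles in a 2-complex}

A simplicial complex is \emph{flag-no-square} if it is flag and every embedded 4-cycle has a diagonal. An element of a group is \emph{potent} if, for every $r>0$, it has order $r$ in some finite quotient.

\begin{cons}(The group $A(L)$)\\
Let $L$ be a finite connected flag-no-square complex of dimension two. Let $A(L)$ be the right-angled Artin group with a generator $x_{vw}=x_{wv}^{-1}$ for each edge of $L$, in which two generators commute if their edges lie in a common triangle. For each triangle $T$, with vertices $u,v,w$ in some chosen order, put
$$g_T:=x_{uv}x_{vw}x_{wu}.$$
Since $L$ has no 4-cliques, three generators commute pairwise only if their edges bound a triangle. So $A(L)$ is three-dimensional.
\end{cons}

\begin{thm}\label{thm:triangles}
The group $A(L)$ commands the set of all $g_T$ if and only if, for every triangle $T$, the loop $\partial T$ is potent in $\pi_1(L-\operatorname{int}T)$.
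\end{thm}

Necessity is easy. Take a finite quotient in which $g_T$ has order $Nr$ and the other $g_{T'}$ have order $N$, and label each oriented edge $vw$ by $\bar x_{vw}^N$. The product of the labels around any triangle $T'$ is $\bar g_{T'}^N$. So the labels define a homomorphism from $\pi_1(L-\operatorname{int}T)$ to a finite group, under which $\partial T$ has order $r$. Sufficiency follows from Lemma \ref{lem:one} and the next proposition.

\begin{prop}\label{prop:solution}
Suppose that $\partial T$ is potent in $\pi_1(L-\operatorname{int}T)$, and let $r\geq2$. Then $A(L)$ has a finite quotient in which $g_T$ has order $r$ and all other $g_{T'}$ are trivial.
\end{prop}

\subsection{A complex of groups}

We now prove Proposition \ref{prop:solution}. Put $R=\Z/r$, and regard simplices as sets of vertices. For a non-empty simplex $\tau$, let $Z_\tau=R$ if $\tau\subset T$, and let $Z_\tau=0$ otherwise. Let $R^\sigma$ be the group of functions $a:L^0\to R$ supported in $\sigma$, and let $|a|\in R$ denote the sum of the values of $a$.

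Fix an edge $e_0\subset T$ and a vertex $u\in e_0$. Consider a chain $\tau_0\supset\tau_1\supset\cdots$ of non-empty simplices, with repetitions allowed. Put $\epsilon_{ij}=1$ if $(\tau_i,\tau_j)=(T,e_0)$, and put $\eta_{ijk}=1$ if $(\tau_i,\tau_j,\tau_k)=(T,e_0,\{u\})$. In all other cases these numbers are zero. Then
\begin{align}
(\epsilon_{12}+\epsilon_{23}-\epsilon_{13})\,a(u)&=\eta_{123}\,|a|\quad\text{for }a\in R^{\tau_3},\label{eq:eps}\\
\eta_{012}+\eta_{023}-\eta_{013}&=\eta_{123}.\label{eq:eta}
\end{align}
Each identity is immediate if two consecutive simplices involved in it coincide, and this always happens in (\ref{eq:eta}). In the remaining case of (\ref{eq:eps}), the simplices are a triangle, an edge and a vertex. Both sides then equal $|a|$ if these are $T,e_0,\{u\}$, and vanish otherwise.

\begin{cons}(The category $\calC$)\\\label{cons:C}
The objects of $\calC$ are triples $(n,\sigma,\tau)$, where $n\in R$, $\tau$ is a non-empty simplex of $L$, and $\sigma\subset\tau$ may be empty. There are morphisms $(n,\sigma,\tau)\to(n',\sigma',\tau')$ only when $\sigma\subset\sigma'\subset\tau'\subset\tau$. In that case they are the pairs
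$$(a,k)\in R^{\sigma'}\times Z_{\tau'}\quad\text{with}\quad|a|=n'-n.$$
The composite of
$$(n_0,\sigma_0,\tau_0)\xrightarrow{(a_1,k_1)}(n_1,\sigma_1,\tau_1)\xrightarrow{(a_2,k_2)}(n_2,\sigma_2,\tau_2)$$
is defined to be
\begin{equation}\label{eq:compose}
(a_1+a_2,\ k_1+k_2+\omega),\qquad\omega=\epsilon_{12}\,a_1(u)+\eta_{012}\,n_0.
\end{equation}
Note that $\omega=0$ unless $\tau_0=T$, so $\omega\in Z_{\tau_0}\subset Z_{\tau_2}$. The two ways of composing three morphisms differ in the second coordinate by
$$(\epsilon_{12}+\epsilon_{23}-\epsilon_{13})a_1(u)+(\eta_{012}+\eta_{023}-\eta_{013})n_0-\eta_{123}n_1.$$
By (\ref{eq:eps}) and (\ref{eq:eta}) this equals $\eta_{123}(|a_1|+n_0-n_1)=0$. So $\calC$ is a category, with identities $(0,0)$. The automorphism group of $(n,\sigma,\tau)$ is the abelian group $\{a\in R^\sigma\mid|a|=0\}\times Z_\tau$.
\end{cons}

Let $\calC_n$ be the full subcategory on the objects $(n,\emptyset,\tau)$. Potency is used only in the following lemma.

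\begin{lem}\label{lem:functor}
For each $n\in R$ there is a functor $\Phi_n$ from $\calC_n$ to a finite group $F_n$ that is injective on automorphism groups. We may take $F_0=R$ and $\Phi_0(0,k)=k$.
\end{lem}
\begin{proof}
The statement for $n=0$ is clear. In general, let $\Delta$ be the triangle in the barycentric subdivision of $L$ that corresponds to the chain $(T,e_0,\{u\})$. Then $L-\operatorname{int}\Delta$ deformation retracts to $L-\operatorname{int}T$, and $\partial\Delta$ is freely homotopic to $\partial T$. By potency, its fundamental group has a finite quotient $F$ in which $\partial\Delta$ has the same order as $n\in R$.

Using a maximal tree, we encode this quotient by labels $f(\tau_0,\tau_1)\in F$ on the edges of the subdivision, and we set $f(\tau,\tau)=1$. Choose the tree to extend a maximal tree of $T-\operatorname{int}\Delta$, whose fundamental group is generated by $\partial\Delta$. Then there is an element $y\in F$, of the same order as $n$, such that $f(\tau_0,\tau_1)\in\langle y\rangle$ whenever $\tau_0\subset T$, and such that
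$$f(\tau_1,\tau_2)f(\tau_0,\tau_1)=y^{\eta_{012}}f(\tau_0,\tau_2).$$
Embed $F$ in a finite group $F_n$ containing an element $\zeta$ of order $r$ with $\zeta^n=y$. This is possible because an amalgam of two finite groups is residually finite. For a morphism $(0,k):(n,\emptyset,\tau_0)\to(n,\emptyset,\tau_1)$, define $\Phi_n(0,k):=\zeta^kf(\tau_0,\tau_1)$. If $k\neq0$ then $\tau_1\subset T$, so $\zeta^k$ commutes with every $f(\tau_1,\tau_2)$. Hence $\Phi_n$ respects (\ref{eq:compose}).
\end{proof}

\begin{cons}(The complex of groups $\calG$)\\
For each $n\in R$, adjoin to $\calC$ an object $o_n$ with
$$\Aut(o_n)=F_n,\qquad\Hom((n,\emptyset,\tau),o_n)=F_n,$$
and no other morphisms to or from $o_n$. Automorphisms of $o_n$ act by left multiplication, and $g\circ\alpha:=g\Phi_n(\alpha)$ for $\alpha$ in $\calC_n$. Every morphism of $\calC$ with target in $\calC_n$ belongs to $\calC_n$, so this defines a category.

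The cubical cone on $L$ has a cube $[\sigma,\tau]$ for each pair of possibly empty simplices $\sigma\subset\tau$, with faces $[\sigma',\tau']$ for $\sigma\subset\sigma'\subset\tau'\subset\tau$. Take one copy of the cone for each $n\in R$, and glue the copies along the cubes with $\sigma\neq\emptyset$ to form a cube complex $Y$. The cubes of $Y$ correspond to isomorphism classes of objects: $(n,\sigma,\tau)$ is the cube $[\sigma,\tau]$ of the $n$-th cone, and $o_n$ is its apex. There is a morphism $c\to c'$ exactly when the cube of $c'$ is a face of the cube of $c$. In that case $\Aut(c')$ acts simply transitively on $\Hom(c,c')$ and $\Aut(c)$ acts freely, by (\ref{eq:compose}) and Lemma \ref{lem:functor}.

Choose an object for each cube, taking $n=0$ whenever possible, and choose a morphism $h_\alpha$ for each face relation $\alpha$. The equations
$$h_\alpha g=\psi_\alpha(g)h_\alpha,\qquad h_\alpha h_\beta=g_{\alpha,\beta}h_{\alpha\beta}$$
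define injective homomorphisms $\psi_\alpha$ between the automorphism groups, and twisting elements $g_{\alpha,\beta}$. By associativity, these form a complex of finite groups $\calG$ over $Y$ in the sense of \cite[Chapter III.$\mathcal{C}$]{BH}. The cubes that contain a vertex $c$ in its local development are the morphisms with target $c$, taken up to precomposition with isomorphisms. One such cube is a face of another if the latter morphism factors through the former.
\end{cons}

\begin{lem}\label{lem:apex}
The link $M_n$ of $o_n$ in its local development is a flag-no-square simplicial complex.
\end{lem}
\begin{proof}
The complex $M_n$ maps to $L$, isomorphically on each simplex. The group $F_n$ acts transitively on the lifts of $\tau$, with stabilisers of order $|Z_\tau|$. Call a vertex $v\in\tau$ \emph{good for $\tau$} if $v\notin T$ or $\tau\subset T$. In that case $Z_{\{v\}}=Z_\tau$, so each lift of $v$ lies in exactly one lift of $\tau$. Every simplex has a good vertex, so $M_n$ is simplicial. A good vertex for $\tau$ is also good for the faces of $\tau$ that contain it, and we deduce the following.
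\begin{itemize}
\item[$(*)$] If two edges of $M_n$ at a vertex $\tilde v$ project to two sides of a triangle for which $v$ is good, then they are two sides of a triangle of $M_n$.
\end{itemize}
A 3-cycle in $M_n$ projects to the boundary of a triangle, so it bounds a triangle by $(*)$. There are no 4-cliques, as $L$ has none. So $M_n$ is flag.

Let $\tilde v_1\tilde v_2\tilde v_3\tilde v_4$ be an embedded 4-cycle. Suppose first that the images $v_i$ are distinct. Then we may assume that $v_1v_3$ is an edge. As $L$ has no 4-cliques, $v_2$ and $v_4$ do not both lie in $T$. Applying $(*)$ at one that does not gives the diagonal $\tilde v_1\tilde v_3$.

Otherwise we may assume that $v_1=v_3$. Then $v_2$ is not good for $v_1v_2$, so $v_2\in T$ and $v_1\notin T$. Similarly $v_4\in T$. Also $v_2\neq v_4$, because $v_1$ is good for $v_1v_2$. So $v_1v_2v_4$ is a triangle for which $v_1$ is good, and $(*)$ gives the diagonal $\tilde v_2\tilde v_4$.
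\end{proof}

\begin{lem}\label{lem:join}
Let $\sigma\neq\emptyset$. The link of the vertex $(0,\sigma,\sigma)$ in its local development is the join of $J_\sigma$ with the link in $M_0$ of a lift of $\sigma$. Here $J_\sigma$ is the join of copies of the discrete set $R$, one for each vertex of $\sigma$.
\end{lem}
\begin{proof}
Consider a morphism $(a,k):(n,\rho,\tau)\to(0,\sigma,\sigma)$. Its precomposition with a morphism $(b,l)$ from $(n',\rho',\tau')$ is $(a+b,k+l+\omega)$, where $b\in R^\rho$, $l\in Z_\tau$ and $\omega\in Z_{\tau'}\subset Z_\tau$. So the cube given by $(a,k)$ is classified by two independent pieces of data: the partial function $a|_{\sigma-\rho}$ from $\sigma$ to $R$, and the pair $(\tau,k+Z_\tau)$ with $\tau\supset\sigma$ and $k\in Z_\sigma$. Passing to a larger cube means extending the partial function, and replacing the pair by $(\tau',k'+Z_{\tau'})$ with $\tau'\supset\tau$ and $k'\in k+Z_\tau$. The partial functions form the poset of possibly empty simplices of $J_\sigma$. The pairs form the poset of simplices of $M_0$ that contain the lift $(\sigma,Z_\sigma)$ of $\sigma$.
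\end{proof}

\begin{lem}\label{lem:finite}
There is a morphism from $\calG$ to a finite group that is injective on the local groups.
\end{lem}
\begin{proof}
We give $Y$ the piecewise hyperbolic metric familiar from right-angled Coxeter groups. Take a regular hyperbolic cube of small edge length $\varepsilon$, with coordinates indexed by $\tau$, and cut it along its coordinate mirrors. Identify $[\emptyset,\tau]$ with one of the pieces, placing the apex at a vertex of the original cube.

The simplices of $M_n$ then become regular spherical simplices, whose edge lengths tend to $\pi/2$ as $\varepsilon\to0$. A finite flag-no-square complex with such a metric is CAT(1) for small $\varepsilon$ (\cite[4.2.C]{Gromov}, \cite[Appendix I.6]{Davis}). Fix $\varepsilon$ so that this holds for all $n$. The vertex $[\sigma,\sigma]$ is the centre of a face of the hyperbolic cube, and the mirrors through it are orthogonal to that face. So the join in Lemma \ref{lem:join} is a spherical join, of the all-right flag complex $J_\sigma$ with a link in $M_0$. It is therefore CAT(1).

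Thus $\calG$ has curvature at most $-1$. By \cite[III.$\mathcal{C}$.4.17--4.18]{BH} it is developable, and its fundamental group $\Pi$ acts properly and cocompactly on a CAT($-1$) development. So $\Pi$ is hyperbolic. The development is also a simply connected cube complex with flag links, so it is CAT(0) in the usual cubical metric. By Agol's theorem that cubulated hyperbolic groups are virtually special \cite{Agol}, $\Pi$ is residually finite. The finitely many finite local groups embed in $\Pi$, and hence in a finite quotient of $\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solution}]
The morphism of Lemma \ref{lem:finite} is a functor $\Phi$ from the full subcategory on the chosen objects to a finite group. Among the objects of the $0$-th cone, the morphisms $(0,0)$ and $0\in F_0$ form a copy of the face poset of that cone. The cone is simply connected, so after replacing $\Phi$ by a naturally isomorphic functor we may assume that it sends all these morphisms to the identity.

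For an oriented edge $e=vw$, let $a\in R^e$ take the value $1$ at $v$ and $-1$ at $w$. Let $\bar x_{vw}$ be the $\Phi$-image of $(a,0)\in\Aut(0,e,e)$. Given a triangle $T'\supset e$, consider the morphisms
$$(0,e,e)\xleftarrow{\ h\ }(0,e,T')\xrightarrow{\ h'\ }(0,T',T')$$
given by $(0,0)$. Put $\epsilon=1$ if $(T',e)=(T,e_0)$, and $\epsilon=0$ otherwise. For $k\in Z_{T'}$, (\ref{eq:compose}) gives
$$h\circ(a,k)=(a,k+\epsilon a(u))\circ h,\qquad h'\circ(a,k)=(a,k)\circ h'.$$
Hence $\bar x_{vw}$ is also the image of $(a,-\epsilon a(u))\in\Aut(0,T',T')$. This last group is abelian, so $x_{vw}\mapsto\bar x_{vw}$ defines a homomorphism on $A(L)$. Summing over the three edges of $T'$, we see that $g_{T'}$ maps to $\Phi(0,0)=1$ if $T'\neq T$. The element $g_T$ maps to $\Phi(0,\pm1)$, which has order $r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:undecidable}}

Call a finite presentation \emph{potent} if each relator is potent in the group defined by the remaining relators. Every finite 2-dimensional simplicial complex has a flag-no-square subdivision, given by an explicit rule \cite{Dranishnikov,PS}. So we can algorithmically triangulate a presentation complex as a flag-no-square complex $L$. Up to homotopy, deleting an open triangle from a 2-cell has the same effect as deleting the whole 2-cell, and the boundary of the triangle becomes the relator. Theorem \ref{thm:triangles} therefore says that $A(L)$ commands $\{g_T\}$ if and only if the presentation is potent.

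\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The presentation $\langle x,y\mid[x,y]\rangle$ is potent, as one sees from the Heisenberg groups over $\Z/r$. Here $L$ is a torus. Orienting its triangles coherently gives $\sum_Tv(g_T)=0$, so the commanded set $\{g_T\}$ is not log-independent, by Theorem \ref{thm:RAAG}.

It remains to show that potency of presentations is undecidable. By Slobodskoi's theorem (\cite{Slobodskoi}, see \cite[Theorem 2.1]{BW}), there is a finitely presented group $Q=\langle\mathcal{X}\mid\mathcal{R}\rangle$ for which no algorithm decides whether a given word $w$ in $\mathcal{X}^{\pm1}$ survives in some finite quotient. We combine this with Mihailova's fibre product construction \cite{Mihailova}.

Let $F$ be free on $\mathcal{X}\sqcup\{t\}$ and put $D=F\times F$. Closures will refer to the profinite topology of $D$. Let $J<D$ be generated by the elements $(x,x)$ and $(\rho,1)$, for $x\in\mathcal{X}$ and $\rho\in\mathcal{R}$. Once and for all, fix a minimal subset $\{h_1,\dots,h_m\}$ of these elements that generates a subgroup with the same closure as $J$. Put $h_{m+1}=(t,t)$. Given $w$, put $h_0=([w,t],1)$. Let $\mathcal{D}_w$ be the standard presentation of $D$, together with one new generator $s$ and the relators $[s,h_j]$ for $0\leq j\leq m+1$. The theorem is a consequence of the following claim.

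\begin{claim}
$\mathcal{D}_w$ is potent if and only if $w$ survives in a finite quotient of $Q$.
\end{claim}
\begin{claimproof}
Let $J_j$ be generated by the $h_k$ with $k\neq j$. Suppose that $w$ dies in every finite quotient of $Q$. The group $J$ contains $(x,1)$ for every word $x$ in $\mathcal{X}^{\pm1}$ that is trivial in $Q$, so $(w,1)$ lies in its closure. Hence $h_0=[(w,1),h_{m+1}]$ lies in the closure of $J_0$. So $[s,h_0]$ dies in every finite quotient of the group defined by the other relators, and $\mathcal{D}_w$ is not potent.

Now suppose that $w$ survives in a finite quotient $\bar Q$. We check that no $h_j$ lies in the closure of $J_j$. For $j=0$, map $F$ to $(\bar Q\times\bar Q)\rtimes\Z/2$ by sending $\mathcal{X}$ to the first factor and $t$ to the swap. This kills $\mathcal{R}$ but not $[w,t]$. So the pairs in $D$ whose coordinates have equal images form a finite-index subgroup that contains $J_0$ but not $h_0$. For $1\leq j\leq m$, use minimality together with the endomorphism of $D$ that kills $t$ in both factors, which fixes $h_1,\dots,h_m$ and kills $h_0$ and $h_{m+1}$. For $j=m+1$, use the exponent sum of $t$ in the first factor, modulo 2.

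So for each $j$ there are a finite $D$-set $\Omega$ and a point of $\Omega$ that is fixed by $J_j$ but not by $h_j$. Map $D$ into $(\Z/r)^\Omega\rtimes\Sym(\Omega)$ using this action, and send $s$ to the indicator function of that point. Then $[s,h_j]$ has order $r$ and the other relators die. Finally, each relator of $D$ is the commutator of two generators. Send these two to the standard generators of the Heisenberg group over $\Z/r$, and kill all other generators, including $s$. Again the chosen relator has order $r$ and the others die.
\end{claimproof}
\end{proof}

\begin{thebibliography}{99}
\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.
\bibitem{Bajpai} J. Bajpai, \emph{Omnipotence of surface groups}, Master's thesis, McGill University, 2007.
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
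\bibitem{BW} M. R. Bridson and H. Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. 202 (2015), 839--874.
\bibitem{Cassels} J. W. S. Cassels, \emph{An embedding theorem for fields}, Bull. Austral. Math. Soc. 14 (1976), 193--198.
\bibitem{Ciardo} L. Ciardo, \emph{Linear equations mod $n$ are pseudo-telepathic}, arXiv:2609.14632.
\bibitem{CLS} R. Cleve, L. Liu and W. Slofstra, \emph{Perfect commuting-operator strategies for linear system games}, J. Math. Phys. 58 (2017), 012202.
\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.
\bibitem{DL} W. Dicks and I. J. Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math. Soc. 127 (1999), 343--348.
\bibitem{DDZ} J. van Dobben de Bruyn, R. van Dobben de Bruyn and P. Zeman, \emph{Mermin--Peres magic rectangles modulo odd primes}, arXiv:2609.20746.
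\bibitem{Dranishnikov} A. N. Dranishnikov, \emph{Boundaries of Coxeter groups and simplicial complexes with given links}, J. Pure Appl. Algebra 137 (1999), 139--151.
\bibitem{DT} G. Duchamp and J.-Y. Thibon, \emph{Simple orderings for free partially commutative groups}, Internat. J. Algebra Comput. 2 (1992), 351--355.
\bibitem{Fioravanti} E. Fioravanti, \emph{Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024), 161--266.
\bibitem{Frembs} M. Frembs, \emph{A complete classification of the existence of finite-dimensional quantum solutions to inconsistent linear constraint systems}, arXiv:2609.16490.
\bibitem{Gromov} M. Gromov, \emph{Hyperbolic groups}, in: Essays in group theory, Springer, 1987, 75--263.
\bibitem{HW08} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.
\bibitem{HW12} F. Haglund and D. T. Wise, \emph{A combination theorem for special cube complexes}, Ann. of Math. 176 (2012), 1427--1482.
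\bibitem{Leary} I. J. Leary, \emph{Uncountably many groups of type FP}, Proc. Lond. Math. Soc. 117 (2018), 246--276.
\bibitem{LV} I. J. Leary and V. Vankov, \emph{On the virtual and residual properties of a generalization of Bestvina--Brady groups}, arXiv:2202.08169.
\bibitem{Mihailova} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.
\bibitem{PS} P. Przytycki and J. \'Swi\c{a}tkowski, \emph{Flag-no-square triangulations and Gromov boundaries in dimension 3}, Groups Geom. Dyn. 3 (2009), 453--468.
\bibitem{Servatius} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989), 34--60.
\bibitem{Shepherd} S. Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023), 599--641. Numbering follows arXiv:2107.10925.
\bibitem{Slobodskoi} A. M. Slobodskoi, \emph{Undecidability of the universal theory of finite groups}, Algebra i Logika 20 (1981), 207--230.
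\bibitem{Slofstra} W. Slofstra, \emph{Tsirelson's problem and an embedding theorem for groups arising from non-local games}, J. Amer. Math. Soc. 33 (2020), 1--56.
\bibitem{SZ} W. Slofstra and L.-M. Zhang, \emph{Operator solutions of linear systems and small cancellation}, arXiv:2412.10305.
\bibitem{Wilton} H. Wilton, \emph{Virtual retractions, conjugacy separability and omnipotence}, J. Algebra 323 (2010), 323--335.
\bibitem{Wise00} D. T. Wise, \emph{Subgroup separability of graphs of free groups with cyclic edge groups}, Q. J. Math. 51 (2000), 107--129.
\bibitem{Wise21} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.
\end{thebibliography}

\end{document}
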